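\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{exm}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Fl}{\mathscr F}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cl}{\overline}
\newcommand{\dyn}{\chi_{\mathrm{dyn}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

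\title[Kernels of nonescaping-hyperbolic components]{Kernels of nonescaping-hyperbolic components under locally uniform convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Fl_n$ be holomorphic families of entire functions converging locally uniformly to a family $\Fl_\infty$, and let $\wt H$ be a kernel of a sequence of their nonescaping-hyperbolic components. We prove that the nonescaping-hyperbolic parameters of $\Fl_\infty$ either fill $\wt H$ or form a pluripolar subset of it. Nothing is assumed about the singular values. In the unit disk, every nonempty compact polar set occurs in the second case. As a consequence, the kernel theorem of Mihaljevi\'c-Brandt holds without a holomorphic parametrization of the singular values. We also show that in any holomorphic family of nonescaping-hyperbolic maps, the singular values stay locally uniformly away from the Julia set and from infinity.
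\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an entire function that is neither constant nor linear, with set of singular values $S(f)$ and postsingular set $P(f)$. One calls $f$ \emph{nonescaping-hyperbolic} if $P(f)$ is compact and lies in the Fatou set. A \emph{holomorphic family} $\Fl=(f_\la)$ over a complex manifold $M$ consists of such functions, with $f_\la(z)$ holomorphic on $M\times\C$. We write $\Hy(\Fl)$ for its set of nonescaping-hyperbolic parameters. The components of the interior of $\Hy(\Fl)$ are the \emph{nonescaping-hyperbolic components}. A \emph{kernel} of a sequence of domains $H_n$ is a maximal domain each of whose compact subsets lies in all but finitely many $H_n$.

The question of how these components behave under approximation goes back to the comparison of $\la(1+z/n)^n$ with $\la e^z$ by Devaney, Goldberg and Hubbard \cite{DGH}. Krauskopf and Kriete \cite{KK} proved that a kernel either misses $\Hy(\Fl_\infty)$ or is one of its components, when all maps have the same finite number of singular values and these are holomorphically parametrized. Mihaljevi\'c-Brandt \cite[Theorem 1.1]{M} extended this to bounded singular sets. She uses the metric $\dyn$, the sum of the locally uniform distance and the spherical Hausdorff distance between singular sets, and makes two assumptions:
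\begin{itemize}
\item[(D)] the map $(n,\la)\mapsto f_{n,\la}$ is $\dyn$-continuous on $(\N\cup\{\infty\})\times M$;
\item[(H)] for finite $n$, each singular value of $f_{n,\la_0}$ extends to a holomorphic function on $M$ with values in $S(f_{n,\la})$.
\end{itemize}
We know of no later strengthening of her theorem. The stability theory in \cite{EL,ABF,FvS} concerns families whose singular values move holomorphically.

Our main result needs neither (D) nor (H), nor any bound on the singular sets.

\begin{Theorem}\label{main}
Let $\Fl_n=(f_{n,\la})$ and $\Fl_\infty=(f_\la)$ be holomorphic families with $f_{n,\la}(z)\to f_\la(z)$ locally uniformly on $M\times\C$. Let $\wt H$ be a kernel of a sequence of nonescaping-hyperbolic components $H_n$ of $\Fl_n$. Then exactly one of the following holds.
\begin{itemize}
\item[$(i)$] The set $\wt H\cap\Hy(\Fl_\infty)$ is pluripolar.
\item[$(ii)$] The kernel $\wt H$ lies in a nonescaping-hyperbolic component $H_\infty$ of $\Fl_\infty$.
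\end{itemize}
\end{Theorem}

Here pluripolar means locally pluripolar. The inclusion in $(ii)$ can be strict \cite{KK2}, so equality requires some convergence of the singular sets.

\begin{Theorem}\label{equal}
Assume in addition that the sets $S(f_{n,\la})$ are bounded, uniformly in $n$ and locally uniformly in $\la$, and that $\dyn(f_{n,\la},f_\la)\to0$ for almost every $\la$. Then in case $(ii)$ we have $\wt H=H_\infty$, and $\wt H$ is a kernel of every subsequence of $(H_n)$. Every nonescaping-hyperbolic component of $\Fl_\infty$ arises in this way. If moreover $\la\mapsto f_\la$ is $\dyn$-continuous, then the set in $(i)$ is empty.
\end{Theorem}

For maps with bounded singular sets, (D) implies all these assumptions. Hence \cite[Theorem 1.1]{M} remains true when (H) is deleted. In general, the exceptional set in $(i)$ cannot be avoided.

\begin{Theorem}\label{sharp}
For every nonempty compact polar set $X\subset\D$ there are families as in Theorem \ref{main} with $\wt H=M=\D$ and $\Hy(\Fl_\infty)=X$.
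\end{Theorem}

The proof of Theorem \ref{main} uses a result on a single family. Let $\A(f)$ be the union of the basins of the attracting cycles of $f$ in $\C$. We call a parameter $\la_0$ \emph{uniform} if one compact subset of $\A(f_{\la_0})$ contains $S(f_\la)$ for all $\la$ near $\la_0$. Singular sets are in general only lower semicontinuous, so this is stronger than nonescaping-hyperbolicity of $f_{\la_0}$.

\begin{Theorem}\label{uniform}
In any holomorphic family $\Fl$, every interior point of $\Hy(\Fl)$ is uniform.
\end{Theorem}

\begin{Remark}
The proofs in \cite{KK,M} apply Montel's theorem to the parametrized singular values. We use instead a maximum principle for the whole singular set, in the spirit of analytic multifunctions \cite{Sl}. It rests on an observation of Rempe-Gillen and Sixsmith \cite{RS}. We also borrow the legs of \cite{M2}, the interpolation method behind the cross theorem of Bernstein and Siciak \cite{Si}, and the idea of the Levinson--Domar theorems \cite{Do} that a weak majorant for subharmonic functions can force a uniform bound. A related propagation of hyperbolicity, for polynomial automorphisms of $\C^2$, is due to Berger and Dujardin \cite{BD}.

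We cannot argue by $J$-stability. An example in Section \ref{sec:ex} shows that it may fail on a kernel even under (D) and (H), contrary to Theorem 1.2 of the arXiv version of \cite{M}.
\end{Remark}

\subsection*{Structure of the article}
Section \ref{sec:pre} collects background and proves the maximum principle. Theorem \ref{uniform} is proved in Section \ref{sec:uni}, and Theorems \ref{main} and \ref{equal} in Section \ref{sec:ker}. Section \ref{sec:ex} contains the examples.

\section{Preliminary constructions}\label{sec:pre}

From now on, \emph{hyperbolic} means nonescaping-hyperbolic and \emph{psh} means plurisubharmonic. The letter $B$ denotes a ball in a chart of $M$, and $D(z,r)$ is a disk. Positive constants $c,C$ may change from line to line.

\subsection*{Singular values}
If $g_n\to g$ locally uniformly and $g$ is nonconstant, then each point of $S(g)$ is a limit of points of $S(g_n)$ \cite[Theorem 2]{Ki}. Thus $S$ and $P$ are lower semicontinuous. The set $P(f)$ is the closure of $\bigcup_kS(f^k)$. It equals $P(f^k)$ and contains all attracting cycles. If $L$ is a Poincar\'e function of $f$ at a repelling fixed point, so that $L(\mu t)=f(L(t))$, then $S(L)=P(f)$ \cite[Proposition 3.2]{MP}.

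Put $S^+(g)=S(g)\cup\{g(0)\}$. The second half of the next lemma is contained in \cite{RS}.

\begin{Lemma}\label{koebe}
For a nonconstant entire function $g$ we have $\dist(g(z),S^+(g))\le4|zg'(z)|$. Conversely, each point of $S^+(g)$ is a limit of values $g(z_j)$ with $0\ne z_jg'(z_j)\to0$.
\end{Lemma}

\begin{proof}
An inverse branch on a disk that misses $S^+(g)$ is univalent and omits $0$, so Koebe's theorem gives the inequality. If $|zg'|\ge c$ on the preimage of a disk $D$, then lifts of segments in $D$ satisfy $|dz|\le|z||dw|/c$ and stay bounded. Hence $D$ misses $S^+(g)$. As the zeros of $zg'$ are isolated, the second claim follows.
\end{proof}

\subsection*{Nonescaping-hyperbolic maps}
A map $f$ is hyperbolic if and only if $S(f)$ is a compact subset of $\A(f)$. It then has finitely many attracting cycles and no indifferent ones. If it is also transcendental, its Julia set is $\J(f)=\C\setminus\A(f)$ \cite[Proposition 2.2]{M}.

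A \emph{trap} for $f$ is a finite union $K\subset\A(f)$ of disjoint closed Jordan domains with $S(f)\cup f(K)\subset\inte K$. For hyperbolic $f$, every compact subset of $\A(f)$ lies in the interior of a trap, by the construction in \cite[Proposition 2.1]{BFR}. If $f$ is transcendental and $O=\C\setminus K$, then by \cite[Lemma 5.1]{R} (see also \cite[Proposition 2.2]{BFR})
\begin{equation}\label{exp}
\inf_{z\in f^{-1}(O)}\|Df(z)\|>1\quad\text{in the hyperbolic metric of }O.
\end{equation}
A compact subset of $\A(f)$ lies in $\A(g)$ for all $g$ close to $f$ locally uniformly \cite[Lemma 2.7]{M}. So the set $\W=\{(\la,z):z\in\A(f_\la)\}$ is open. Near a uniform parameter all maps are hyperbolic and have a common trap.

\begin{Lemma}\label{basic}
Let $(f_\la)$ be a holomorphic family over $B$.
\begin{itemize}
\item[(a)] If $\la_0$ is uniform and $f_{\la_0}$ is a polynomial of degree $d$, then all $f_\la$ are polynomials of degree at most $d$, with equality near $\la_0$.
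\item[(b)] If all $f_\la$ are hyperbolic and the sets $P(f_\la)$ are locally uniformly bounded, then the attracting periodic points are given by finitely many holomorphic functions $a_i$ on $B$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $R$ be large. The closed curve $f_{\la_0}^{-1}(\partial D(0,2R))$ persists, so for nearby $\la$ there is a $d$-sheeted component of $f_\la^{-1}(\{|w|>R\})$. It is a punctured disk, and the puncture must be $\infty$. Hence $f_\la$ has degree $d$. Now apply the identity theorem to the Taylor coefficients.

(b) The attracting fixed points of $f_\la^q$ lie in $P(f_\la)$ and cannot become indifferent. So they form a finite covering of $B$, which is trivial.
\end{proof}

Whenever the attracting periodic points are given by finitely many holomorphic functions $a_i$, we put
\[
\Pi_k(\la,z)=\prod_i\bigl(f_\la^k(z)-a_i(\la)\bigr).
\]
Then $\Pi_k\to0$ locally uniformly on $\W$. Over a compact set of parameters, $\{|\Pi_0|\le\eps_0\}\subset\W$ for some $\eps_0>0$. This gives a criterion.
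\begin{itemize}
\item[(U)] If, for $\la$ near $\la_0$, the sets $S(f_\la)$ are uniformly bounded and $|\Pi_k|\le\eps_0$ on them for a fixed $k$, then $\la_0$ is uniform.
\end{itemize}

\subsection*{A maximum principle}
An \emph{envelope} is the pointwise supremum of a family of continuous psh functions. Envelopes inherit the sub-mean value inequality and the maximum principle. We use three standard facts \cite{Kl}.
\begin{itemize}
\item[(P1)] If $X\subset B$ is not pluripolar and $B'\Subset B$, there is $\sigma>0$ with the following property. For $N\ge0$, a psh function or envelope that is $\le0$ on $B$ and $\le-N$ on $X$ is $\le-\sigma N$ on $B'$.
\item[(P2)] The upper regularization $u^*$ of a bounded envelope $u$ is psh, and $u=u^*$ outside a pluripolar set \cite[Theorem 7.1]{BT}.
\item[(P3)] Bounded psh functions extend across a closed pluripolar set. Every point is the centre of arbitrarily small circles, in a suitable complex line, that miss such a set.
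\end{itemize}

The following construction will be used four times. Let $\Gamma\subset B\times\C$ be a closed analytic hypersurface with discrete fibres, on which $|z|\ge c>0$. Let $\varphi:\Gamma\to[-\infty,A]$ be continuous. For $\eta>0$ and real $b$, set
\begin{equation}\label{fib}
\varphi_{\eta,b}(\la)=\max\Bigl\{b,\ \sup_{(\la,z)\in\Gamma}\bigl(\varphi(\la,z)-\eta\log|z/c|\bigr)\Bigr\}.
\end{equation}
Only points with $|z|\le ce^{(A-b)/\eta}$ matter; we call them \emph{relevant}. Locally, \eqref{fib} is a maximum over the roots of finitely many Weierstrass polynomials. Hence it is continuous. It is psh near $\la$ if $\varphi$ is the restriction of a continuous psh function near each relevant point over $\la$.

\begin{Proposition}\label{maxp}
Let $(g_\la)$ be a holomorphic family near $\cl B$. Let $\Phi$ be bounded and holomorphic on an open set containing all $(\la,w)$ with $\la\in B$ and $\dist(w,S^+(g_\la))<\delta$, for some $\delta>0$. Then for every real $b$,
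\[
u(\la)=\max\Bigl\{b,\ \sup_{w\in S^+(g_\la)}\log|\Phi(\la,w)|\Bigr\}
\]
is an envelope. If $0$ is an attracting periodic point of every $g_\la$, the same holds with $P(g_\la)$ in place of $S^+(g_\la)$.
\end{Proposition}

\begin{proof}
For $0<|\eps|<\delta/8$, apply \eqref{fib} to $\Gamma=\{zg_\la'(z)=\eps\}$ and $\varphi=\log|\Phi(\la,g_\la(z))|$. Lemma \ref{koebe} and Cauchy's estimate give $\varphi_{\eta,b}-C|\eps|\le u$. By the second half of that lemma, the left-hand side comes arbitrarily close to $u$ at any given parameter, for suitable $\eps$ and $\eta$. For the last claim, apply this to all iterates.
\end{proof}

\section{Stability of nonescaping-hyperbolic parameters}\label{sec:uni}

We prove Theorem \ref{uniform}. Let $f_\la$ be hyperbolic for all $\la$ near $\cl B$, where $B$ is a ball centred at $\la_0$ that we shrink when needed. We may pass to an iterate and conjugate by affine maps. So we assume that $0$ is an attracting fixed point and that $\D\subset\A(f_\la)$. We often omit $\la$ from the notation.

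The main task is to show that $P(f_\la)$ omits a fixed disk. Boundedness and uniformity will be deduced from this.

\subsection*{A barrier}
Take a repelling periodic point of $f_{\la_0}$ and a nearby iterated preimage of it. After passing to an iterate, they yield disks $U\Subset U'$ and two inverse branches $h_0,h_1$ of $f_\la$ on $U'$, holomorphic in $\la$. These satisfy $|h_i'|\le1/2$, and their images have disjoint closures in $U$.

For $x\in\{0,1\}^\N$ put $h_{x|j}=h_{x_1}\circ\dots\circ h_{x_j}$. Let $x(\la)$ be the point of $\bigcap_jh_{x|j}(U)$. These points move holomorphically and form a Cantor set $E_\la\subset\J(f_\la)$. Let $p(\la)$ be the fixed point of $h_0$. Finally, let $j_x(z)$ be the supremum of those $j$ for which $z\in h_{x|j}(U)$, and let $j_x(z)=0$ for $z\notin U$.

\begin{Lemma}\label{barrier}
There are $\theta\in(0,1)$ and functions $\psi_x\ge-1$ on $B\times\C$, continuous and psh off the graph of $E_\la$, such that
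\[
-C\theta^{j_x(z)}\le\psi_x(\la,z)\le-\theta^{j_x(z)}.
\]
The function $\psi=\sup_x\psi_x$ is continuous, and it is psh and negative off that graph. It equals $-1$ for $z\notin U$, and $|\psi|\le C\dist(z,E_\la)^\alpha$ for some $\alpha>0$.
\end{Lemma}

\begin{proof}
Let $r_j$ be the diameter of $h_{x|j}(U)$. By Koebe's distortion theorem, $c^ir_j\le r_{j+i}\le C2^{-i}r_j$, and $|z-x(\la)|\asymp r_{j_x(z)}$ for $z\in U$. Let $\nu_j$ be the uniform probability measure on the sequences that first differ from $x$ in place $j+1$. Put
\[
I_j(\la,z)=\int\log\left|\frac{z-y(\la)}{x(\la)-y(\la)}\right|d\nu_j(y).
\]
The denominator is comparable to $r_j$, and a disk of radius $sr_j$ has mass at most $Cs^c$. Therefore
\[
I_j=\log^+(|z-x|/r_j)+O\bigl(\min\{1,|z-x|/r_j\}\bigr).
\]
Let $z\in U$ and $J=j_x(z)$. Then $|I_j|\le C2^{j-J}$ for $j\le J$, and $c(j-J)-C\le I_j\le C(j-J)$ for $j>J$. For $\theta\ge3/4$ we obtain
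\[
\theta^J\Bigl(\frac c{(1-\theta)^2}-\frac C{1-\theta}\Bigr)\le\sum_{j\ge0}\theta^jI_j\le\frac{C\theta^J}{(1-\theta)^2}.
\]
The lower bound also holds for $z\notin U$. Fix $\theta$ so close to $1$ that the bracket exceeds $1$, and set $\psi_x=\max\{-1,-\sum\theta^jI_j\}$. Off the graph, the sums are pluriharmonic and locally bounded uniformly in $x$, hence equicontinuous. The claims about $\psi$ follow.
\end{proof}

Put
\[
u(\la)=\max_{z\in P(f_\la)}\psi(\la,z)\in[-1,0),\qquad \ell(\la)=\log\frac2{|u(\la)|}.
\]
The function $u$ is lower semicontinuous. For $d=\min\{1,\dist(E_\la,P(f_\la))\}$ we have $\log(2/d)\le C\ell$.

We would like to apply Proposition \ref{maxp} to $\psi$, but the hypersurfaces in its proof may meet the Cantor set. We use multipliers of periodic points to control the parameters at which this happens.

\begin{Lemma}\label{mult}
There is a family $\mathcal V$ of continuous psh functions on $B$, with $0\le v\le C\ell$ for all $v\in\mathcal V$, such that
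\[
\sup_{v\in\mathcal V}v(\la)\ge-\log|(f_\la^k)'(z)|-C\quad\text{whenever }z\in U\text{ and }f^k_\la(z)\in E_\la .
\]
\end{Lemma}

\begin{proof}
Choose $C_0$ with $\log|f'|\le C_0$ on $E$, and $C_1$ with $C_1\theta^{-i}\ge C_0i$ for all $i\ge0$. Fix $x$ and integers $N>m\ge1$. Let $\Gamma$ be the set of $(\la,y)$ such that $y\notin E_\la$ is a repelling fixed point of $f_\la^N$. There are no indifferent cycles, and periodic points in $E_\la$ stay in $E_\la$. So $\Gamma$ is a closed hypersurface, and $|y|\ge1$ on it. The function
\[
\varphi(\la,y)=\log|(f^m)'(x)|-\log|(f^N)'(y)|+C_1\theta^{-m}\psi_x(\la,y)
\]
is at most $C_0m$ on $\Gamma$. Let $\mathcal V$ consist of all the functions $\varphi_{\eta,0}$.

For the upper bound, put $J=\min\{m,j_x(y)\}$. The last term of $\varphi$ is at most $-C_0(m-J)$, so
\[
\varphi\le\log|(f^J)'(x)|-\log|(f^N)'(y)|\le C_0J .
\]
If $J=0$ or $|y-x|\ge d/2$, then $J\le C\log(2/d)$ and we are done. Otherwise $\dist(y,P(f))\ge d/2$, and the point $y'=f^J(y)$ lies in $U$. Lemma \ref{koebe} gives $|(f^{N-J})'(y')|\ge cd$. Since $|(f^J)'(y)|\asymp|(f^J)'(x)|$, we again get $\varphi\le C\log(2/d)$.

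For the lower bound, let $f^k(z)=x\in E$. We may assume that $z\notin E$, since otherwise $|(f^k)'(z)|\ge1$. As $x\notin P(f)$, there is a local inverse $\phi$ of $f^k$ with $\phi(x)=z$. For large $m$, the map $h_{x|m}\circ\phi$ has an attracting fixed point $y$, and $y\to x$ as $m\to\infty$. We have $j_x(y)\ge m$. Moreover $y\notin E$, because $f^m(y)=\phi(y)\to z$. With $N=m+k$ we find $\varphi(\la,y)\ge-\log|(f^k)'(\phi(y))|-C$. Let $\eta\to0$ and $m\to\infty$.
\end{proof}

\begin{Lemma}\label{approx}
For all $\la_1\in B$ and $\delta>0$ there is a continuous psh function $w$ on $B$ with
\[
w(\la_1)\ge u(\la_1)-\delta,\qquad w\le u+\delta\ell .
\]
\end{Lemma}

\begin{proof}
Let $L_\la$ be the Poincar\'e function at $p(\la)$, holomorphic in $\la$. Scale it so that $L(\cl\D)\subset U$ and $|L'|\asymp1$ on $\cl\D$. For $|t|>1$ write $t=\mu^ks$ with $1/|\mu|<|s|\le1$. Then $tL'(t)=(f^k)'(L(s))\,sL'(s)$.

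Shrinking $B$, choose $t_0$ with $L_\la(t_0)\notin\cl U$ for all $\la\in\cl B$. If $L(t)\in E$, then $|t-t_0|\ge c\max\{1,|t|\}$. We replace $L(t)$ by $L(t+t_0)$. Lemma \ref{mult} now gives
\begin{equation}\label{detect}
\sup_{v\in\mathcal V}v(\la)\ge-\log|tL_\la'(t)|-C\quad\text{whenever }L_\la(t)\in E_\la .
\end{equation}
Also, $u$ is the maximum of $\psi$ on $S^+(L)=P(f)\cup\{L(0)\}$.

Apply \eqref{fib} to $\Gamma=\{tL_\la'(t)=\eps\}$ and $\varphi=\psi(\la,L_\la(t))$. By Lemma \ref{koebe} and the uniform continuity of $\psi$, there are arbitrarily small $\eps\neq0$ and $\eta>0$ such that $\varphi_{\eta,-1}\le u+\delta\ell$ everywhere and $\varphi_{\eta,-1}(\la_1)\ge u(\la_1)-\delta$.

This function is nonpositive. It is psh outside the compact set $Z$ of those $\la\in\cl B$ over which a relevant point is mapped into $E_\la$. (We take $\mathcal V$ to be defined on a slightly larger ball.) By \eqref{detect} and compactness, the maximum $V$ of finitely many members of $\mathcal V$ exceeds $\frac12\log|1/\eps|$ on $Z$. Put
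\[
w=\max\Bigl\{\varphi_{\eta,-1},\ \frac{4V}{\log|1/\eps|}-1\Bigr\}.
\]
Near $Z$ the second entry is the larger one, so $w$ is psh. For small $\eps$ this entry is at most $\delta\ell-1\le u+\delta\ell$.
\end{proof}

\begin{Proposition}\label{omit}
The function $u$ is locally bounded away from $0$. Hence there is $r>0$ such that $P(f_\la)$ omits $D(p(\la),r)$ for all $\la$ near $\la_0$.
\end{Proposition}

\begin{proof}
First restrict to a complex line. Let $Y$ be the closed set of points near which $u$ is not bounded away from $0$. Off $Y$, the function $\ell$ is locally bounded, so $u$ is locally an envelope by Lemma \ref{approx}.

Suppose that $Y\ne\emptyset$. By Baire's theorem, there are a disk $D$ centred on $Y$ and $b>0$ such that $u\le-2b$ on $Y\cap\cl{2D}$. The set $Y'=Y\cap\frac12\cl D$ is not polar. Otherwise some circle about the centre would miss $Y$, and Lemma \ref{approx} with the maximum principle would bound $u$ away from $0$ inside it.

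Let $\omega$ be the harmonic measure of $Y'$ in $D$, extended by $0$ outside $D$. It is continuous and subharmonic off $Y'$, and $\omega\ge\sigma>0$ on $\frac12D\setminus Y$. We will show that $u\le-b\omega$ on $\frac12D\setminus Y$. This contradicts the fact that the centre of $D$ lies in $Y$.

Fix $\la_1\in\frac12D\setminus Y$. Let $\Omega_1$ be its component of $2D\setminus Y$, and let $G$ be the Green function of $\Omega_1$ with pole $\la_1$. Since $u^*$ is negative and subharmonic on $\Omega_1$, we have $|u|\ge c\min\{G,1\}$ there. The function $G$ is bounded on $\Omega_1\setminus D$, and $\int_{\{G<\tau\}}|\nabla G|^2\le2\pi\tau$ for all $\tau>0$. Apply the Cauchy--Schwarz inequality on the sets $\{2^{-j-1}\le G<2^{-j}\}$ and sum. This gives
\begin{equation}\label{finite}
\int_{\Omega_1\setminus D}(G+|\nabla G|)\,\ell<\infty .
\end{equation}

Take $w$ from Lemma \ref{approx} and put $s=\max\{w+b\omega,0\}$. This function is subharmonic on $\Omega_1$, and $s\le\delta\ell$ outside $D$. For small $\delta$ it vanishes near $Y\cap\cl{2D}$. Let $\chi\ge0$ be smooth with compact support in $2D$, and equal to $1$ on $D$. The supports of $s$ and $\chi$ meet $\Omega_1$ in a common compact set, so Green's formula gives
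\[
0\le\int_{\Omega_1}\chi G\,\Delta s=-2\pi s(\la_1)+\int_{\Omega_1\setminus D}s\,(2\nabla\chi\cdot\nabla G+G\Delta\chi).
\]
By \eqref{finite}, $s(\la_1)\le C\delta$ with $C$ independent of $\delta$. Letting $\delta\to0$ gives $u(\la_1)\le-b\omega(\la_1)$, as required.

Thus $\ell$ is locally bounded on every complex line. By Lemma \ref{approx}, $u$ satisfies the sub-mean value inequality on all circles in complex lines, and hence on balls. As $u<0$ everywhere, it is locally bounded away from $0$.
\end{proof}

\subsection*{From an omitted disk to uniformity}
Shrink $B$ so that the disk is omitted for all its parameters. Let $\Omega\subset B$ be the open set of uniform parameters.

\begin{Lemma}\label{polar}
The set $B\setminus\Omega$ is pluripolar.
\end{Lemma}

\begin{proof}
Apply Proposition \ref{maxp} to $P(f_\la)$, with $b=0$ and $\Phi=Q(1/(w-p(\la)))$. Here $Q$ runs through the polynomials with Gaussian rational coefficients. By (P2), all these envelopes are upper semicontinuous at each $\la_1$ outside one pluripolar set.

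Let $K$ be a trap for such an $f_{\la_1}$. Suppose that points of $P(f_\la)$ accumulate at some $w\in\widehat\C\setminus K$ as $\la\to\la_1$. Then $w\ne p(\la_1)$. Runge's theorem gives $Q$ such that, at $\la_1$, we have $|\Phi|<1$ on $K$ and $|\Phi|>1$ at $w$. This contradicts upper semicontinuity. Hence $\la_1\in\Omega$.
\end{proof}

It remains to rule out singular values that tend to $\infty$ at $B\setminus\Omega$. The point is that they cannot wind around $p$.

\begin{Lemma}\label{log}
If $f_\la$ is transcendental for all $\la\in\Omega$, then $1-z/p(\la)$ has a holomorphic logarithm $\Lambda$ on $\W\cap(\Omega\times\C)$.
\end{Lemma}

\begin{proof}
Fix $\la\in\Omega$. A \emph{leg} is a path $\gamma$ from $p$ to $\infty$ in $\C\setminus P(f)$. Its lift $\gamma_m$ by $f^m$ that starts at $p$ is again a leg. For $z\notin\gamma$, continue $\zeta\mapsto\log(1-z/\zeta)$ backwards along $\gamma$, starting with the branch that vanishes at $\infty$. Call the value at $p$ obtained in this way $\Lambda(\gamma,z)$. For $z\in\A(f)$, let $\mathcal L(\la,z)$ be the set of numbers that, for some leg $\gamma$, equal $\Lambda(\gamma_m,z)$ for infinitely many $m$.

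We show that this set is finite and nonempty. Choose a trap $K\subset D(0,R)$ with $z\in\inte K$. Since $f^m(K)$ approaches the attracting cycles, $\gamma_m$ avoids $K$ for large $m$. So it suffices to consider legs in $O=\C\setminus K$. Put $N=\{|\zeta|>R\}$. Let $|\gamma|$ be the infimum of the hyperbolic lengths of paths $\beta$ such that $\gamma$ is homotopic in $O$ to $\beta$ followed by a path in $N$. The homotopy is required to fix $p$ and a tail of $\gamma$. We claim that
\begin{equation}\label{legs}
|\gamma_1|\le\kappa|\gamma|+C,\qquad\text{where }\kappa<1 .
\end{equation}
By \eqref{exp}, lifting shortens $\beta$ by a factor $\kappa<1$. The rest of the path lifts into a component $T$ of $f^{-1}(N)$. Either $T\subset N$, or $T$ is one of the finitely many components that meet $\cl{D(0,R)}$. Each of the latter is the conformal image of a half-plane, under a map that extends analytically to the boundary and tends to $\infty$ at $\infty$. The complement of some half-disk is therefore mapped into $N$. So every path to $\infty$ in $T$ is homotopic to a path of bounded length followed by a path in $N$. This proves \eqref{legs}.

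Thus $\limsup|\gamma_m|\le C/(1-\kappa)$, and $\Lambda(\gamma_m,z)$ eventually lies in a bounded set that does not depend on $\gamma$. All these numbers are logarithms of $1-z/p$, so $\mathcal L(\la,z)$ is finite and nonempty.

Now let $(\la,z)$ vary in a small ball on which $K$ is a common trap and $z\in\inte K$. A leg in $O$ can be transported to the other parameters by prefixing the path traced by $p(\la)$. Its lifts vary continuously, avoid $K$, and tend to $\infty$ locally uniformly in $\la$. Hence each $\Lambda(\gamma_m,z)$ is a continuous logarithm of $1-z/p(\la)$ on the ball. So $\mathcal L$ consists locally of finitely many holomorphic branches. Take the one with the least imaginary part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We first show that $P(f_\la)$ is bounded uniformly near $\la_0$.

Suppose that some $f_\la$ with $\la\in\Omega$ is a polynomial. By Lemma \ref{basic}(a), all $f_\la$ are polynomials of degree at most $d$. The filled Julia set is connected and contains $0$ and $P(f_\la)$. Let $t$ be its diameter. Then $|f_\la|\le t$ at $d+1$ points of moduli $it/(2d)$, $0\le i\le d$. By Lagrange interpolation, the coefficient of $z^j$ is $O(t^{1-j})$. Since $f_{\la_0}$ is not linear, $t$ stays bounded near $\la_0$.

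Otherwise Lemma \ref{log} applies. Choose $A$ so that $\Rea\Lambda+A\ge1$ where $|z-p|>r/2$, and put $\Phi=(\Lambda+A-1)/(\Lambda+A+1)$ there. By Proposition \ref{maxp}, the function $\max\{-1,\sup_{P(f_\la)}\log|\Phi|\}$ is locally an envelope on $\Omega$. Its regularization is negative, because $P(f_\la)$ lies locally in a common trap. By (P3) it extends to a psh function on $B$, which is negative by the maximum principle. So near $\la_0$ we have $|\Phi|\le e^{-c}$ on $P(f_\la)$ for $\la\in\Omega$. This bounds $\Lambda$, and hence $P(f_\la)$. By lower semicontinuity, the bound extends from the dense set $\Omega$ to all nearby parameters.

Now Lemma \ref{basic}(b) provides the functions $\Pi_k$. By (P3) there is a small circle in $\Omega$ centred at $\la_0$. For large $k$ we have $\sup_{P(f_\la)}|\Pi_k|\le\eps_0$ on a neighbourhood of it. Apply Proposition \ref{maxp} and the maximum principle on the disks bounded by its small translates. The same inequality follows near $\la_0$, and (U) shows that $\la_0$ is uniform.
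\end{proof}

\section{Kernels of nonescaping-hyperbolic components}\label{sec:ker}

Proposition \ref{omit} used the hyperbolicity of every map in the family, so it does not apply to the limit family. Instead we obtain omitted disks from a moving continuum. We use the $\la$-lemma \cite{MSS}: holomorphic functions with pairwise disjoint graphs define a motion by homeomorphisms.

\begin{Lemma}\label{motion}
Let $f_\la$ be hyperbolic for all $\la\in B$, and let $p:B\to\C$ be a holomorphic repelling periodic point. Given $\la_0\in B$ and $R>0$, there is a continuum that meets $D(p(\la_0),1)$ and $\{|z|\ge R\}$ and moves holomorphically over $B$ in the complement of $\W$.
\end{Lemma}

\begin{proof}
All parameters are uniform by Theorem \ref{uniform}. By Lemma \ref{basic}(a), the maps are either all transcendental or all polynomials of the same degree. In the second case, B\"ottcher coordinates move the basin of infinity holomorphically, and we take an arc in it.

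In the first case we may assume that $p$ is fixed. A \emph{leaf} is a holomorphic function $x$ with $x(\la)\in\J(f_\la)$. Let $B'\subset B$ be a ball with a common trap $K$, and put $O=\C\setminus K$.

Two leaves $x,y$ that agree at $\la'\in B'$ coincide. Otherwise $x-y$ vanishes at $\la'$ to a finite order $\nu$ on some complex line. Lift $f_\la^m(x(\la))$ and $f_\la^m(y(\la))$ to the universal cover $\D$ of $O$, sending $\la'$ to $0$. The $\nu$th Taylor coefficient of the difference of the lifts has modulus $c\|Df_{\la'}^m(x(\la'))\|$. This tends to $\infty$ by \eqref{exp}, contrary to Cauchy's estimate.

Let $Q_\la$ be the union of all continua in $\J(f_\la)$ that contain $p(\la)$. We claim that each $z\in Q_{\la'}$, $\la'\in B'$, lies on a leaf over $B'$. For each $m$, join $p(\la')$ to $z$ by a path $\gamma$ in the open set $f_{\la'}^{-m}(O)\supset\J(f_{\la'})$. For $\la\in B'$, follow $p$ along the segment from $\la$ to $\la'$, and then follow $f_{\la'}^m\circ\gamma$. Lift this path by $f_\la^m$, starting at $p(\la)$. The endpoint $x_m(\la)$ is holomorphic in $\la$, and $x_m(\la')=z$. Its first $m$ iterates avoid $K$. By Montel's theorem, a subsequence of $(x_m)$ converges to a leaf through $z$.

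By the $\la$-lemma, these leaves carry continua through $p(\la')$ to continua through $p(\la)$. So they stay in $Q_\la$. They can therefore be continued along every path in $B$, and they are single-valued by the monodromy theorem. Finally, all Fatou components are simply connected, so $\J(f_{\la_0})\cup\{\infty\}$ is connected. Hence $Q_{\la_0}$ contains a continuum that joins $p(\la_0)$ to $\{|z|\ge R\}$.
\end{proof}

We now work in the setting of Theorem \ref{main}. Let $\la_0\in\wt H$. Choose balls $B_1\Subset\dots\Subset B_6\Subset\wt H$ centred at $\la_0$, so small that two distinct repelling periodic points of $f_{\la_0}$ persist over $B_6$. We also require them to persist for $\Fl_n$ with $n$ large, as functions that converge as $n\to\infty$.

\begin{Proposition}\label{local}
If $B_1\cap\Hy(\Fl_\infty)$ is not pluripolar, then every parameter in $B_1$ is uniform for $\Fl_\infty$.
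\end{Proposition}

\begin{proof}
The conclusion concerns only $\Fl_\infty$, so we pass to subsequences freely.

\smallskip\noindent\emph{Step 1: Normalization.}
An attracting periodic point of $f_{\la_1}$, $\la_1\in B_6$, is a limit of attracting periodic points of $f_{n,\la_1}$. By Theorem \ref{uniform} and Lemma \ref{basic}(b), these extend to holomorphic functions on $B_6$. They omit the two repelling points, so a subsequence converges. The limit is a periodic point whose multiplier has modulus at most $1$, and less than $1$ at $\la_1$. It is thus attracting throughout $B_6$. Distinct continuations never meet, and $B_1$ contains a hyperbolic parameter. So the attracting periodic points of $f_\la$ are given by finitely many holomorphic functions on $B_6$, and the functions $\Pi_k$ are defined.

After affine conjugations, we may assume the following for $\la\in B_5$ and all $n\le\infty$. The point $0$ is attracting and periodic for $f_{n,\la}$, the disk $\D$ lies in its basin, and the forward images of $\D$ lie in a fixed disk $D(0,R_0)$. Enlarging $R_0$, we find a nonpluripolar set $X\subset\cl{B_1}$ on which $P(f_\la)\subset\cl{D(0,R_0)}$. By lower semicontinuity we may take $X$ compact.

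Lemma \ref{motion} gives compact connected sets $\E_n$ of holomorphic functions $x:B_5\to\C\setminus\D$ with disjoint graphs and with $x(\la)\notin\A(f_{n,\la})$. On $\E_n$, the modulus $|x(\la_0)|$ takes all values between a constant and $n$. By Harnack's inequality, the values of $\log|x|$ on $B_4$ are uniformly comparable. By Schottky's theorem, there are $A,\kappa\ge1$ such that
\begin{equation}\label{schottky}
|q(\la)|\le A\max\{1,|q(\la')|\}^\kappa\qquad(\la,\la'\in B_4)
\end{equation}
for every holomorphic $q:B_5\to\C\setminus\{0,1\}$.

\smallskip\noindent\emph{Step 2: Inverse branches.}
We claim that there are $\rho\in(0,1)$ and $T_0$ with the following property.
\begin{quote}
Let $\la_1\in B_3$, and let $x_n\in\E_n$ satisfy $x_n(\la_1)\to w$ along a subsequence, where $|w|>T_0$. If $f_{\la_1}^k(z)=w$, then $f_{\la_1}^k$ has an inverse branch on $D(w,\rho|w|)$ that maps $w$ to $z$.
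\end{quote}
Choose $T_0$ so that $|w|>T_0$ forces $|x_n|\ge4R_0$ on $B_4$ for large $n$. The constant $\rho$ will be fixed below. For large $n$, write $g_\la=f_{n,\la}^k$ and $y_0=x_n$. By Hurwitz's theorem there are $z_n\to z$ with $g_{\la_1}(z_n)=y_0(\la_1)$.

Take a subcontinuum $Q\ni y_0$ of $\E_n$ on which the maximum of $|y-y_0|/|y_0|$, evaluated at $\la_1$, equals $\rho$. Let $t_0,t_1,t_2,\ldots$ be the sequence $0,1,\frac12,\frac14,\frac34,\frac18,\dots$ of dyadic rationals. Choose $y_i\in Q$ for which this ratio equals $t_i\rho$. Put $\tau=|y_1-y_0|$ and $\vartheta=(A\rho)^{1/\kappa}$, and assume that $A\vartheta\le1/4$. On $B_4$ we have
\begin{equation}\label{nodes}
|y-y_0|\le A\tau\ \ (y\in Q),\qquad\tau\le\vartheta|y_0|,\qquad|y_i-y_l|\ge\frac\tau{2A}\Bigl(\frac{|t_i-t_l|}2\Bigr)^\kappa .
\end{equation}
For the first two inequalities, apply \eqref{schottky} to $(y-y_0)/(y_1-y_0)$ and to $y_0/(y_0-y_1)$. For the third, apply it to $(y_m-y_i)/(y_l-y_i)$ with $m=0,1$, and add. The numbers $t_0,\dots,t_j$ are $1/(2j)$-separated, so
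\begin{equation}\label{product}
\prod_{l\le j,\ l\ne i}|t_i-t_l|\ge(2j)^{-j}\,j!\,2^{-j}\ge(4e)^{-j}\qquad(i\le j).
\end{equation}

Let $\Gamma=\{(\la,\zeta)\in B_4\times\C:g_\la(\zeta)=y_0(\la)\}$. It is locally a graph, and $|\zeta|\ge1$ on it. For this fixed $n$, Theorem \ref{uniform} shows that the values of $Q$ keep a positive distance from $P(f_{n,\la})$ over $\cl{B_4}$. Join $y_0$ to $y_i$ by a finite chain in $Q$, so fine that the polygon through its values avoids $P(f_{n,\la})$ for all $\la\in B_4$. Lift this polygon by $g_\la$, starting at $\zeta$. The endpoint is a holomorphic function $\zeta_i$ on $\Gamma$ with $g_\la(\zeta_i)=y_i$. In particular $|\zeta_i|\ge1$. We take $\zeta_0=\zeta$ and form the divided differences
\[
\Delta_j=\sum_{i\le j}\frac{1}{\zeta_i\prod_{l\le j,\ l\ne i}(y_i-y_l)} .
\]
By \eqref{nodes} and \eqref{product}, $|\Delta_j|\le(A_1/\tau)^j$, where $A_1=4A(8e)^\kappa$.

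Over $X$ there is a better bound. Fix $R$, and let $\la\in X$ and $|\zeta|\le R$. The limit map $f_\la^k$ has no singular values outside $\cl{D(0,R_0)}$. By compactness and Rouch\'e's theorem, if $n\ge n_0(R)$, the branch $\phi$ of $g_\la^{-1}$ with $\phi(y_0)=\zeta$ exists on $D(y_0,|y_0|/2)$. This disk misses $D(0,R_0)$, so $|\phi|\ge1$. By \eqref{nodes}, all the polygons lie within $|y_0|/4$ of its centre. Thus $\zeta_i=\phi(y_i)$. Hermite's integral formula for the divided differences of $1/\phi$ gives
\[
|\Delta_j|\le2(4/|y_0|)^j\le(8\vartheta/\tau)^j\qquad(j\ge1).
\]

Put $N=\log(A_1/(8\vartheta))$, and choose $\eta>0$ with $\eta\log(|z|+1)\le1$. Apply \eqref{fib}, with $c=1$, to
\[
\varphi=\tfrac1j\log|\Delta_j|+\log(\tau/A_1)\le0 .
\]
The relevant points satisfy $|\zeta|\le R=e^{N/\eta}$, a bound independent of $n$ and $j$. So for large $n$ and all $j\ge1$, the psh function $\varphi_{\eta,-N}\le0$ equals $-N$ on $X$. By (P1), $\varphi(\la_1,z_n)\le1-\sigma N$, where $\sigma$ depends only on $X$, $B_3$ and $B_4$. Now fix $\rho$ so small that $A_1e^{1-\sigma N}\le1/(4A)$. Then $|\Delta_j|\le(4A\tau)^{-j}$ at $(\la_1,z_n)$.

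At this point, the Newton series
\[
\Xi_n(\xi)=\sum_{j\ge0}\Delta_j\prod_{l<j}(\xi-y_l)
\]
converges on $D(y_0,\tau)=D(y_0,\rho|y_0|)$, and $|\Xi_n|\le2$ there. It takes the value $1/\zeta_i$ at each node $y_i$ in this disk. The nodes accumulate at $y_0$, and $\Xi_n(y_0)=1/z_n$. Hence $g_{\la_1}(1/\Xi_n(\xi))=\xi$ wherever $\Xi_n\ne0$. A zero of $\Xi_n$ would make $g_{\la_1}$ bounded near $\infty$, so there is none. By the theorems of Montel and Hurwitz, a subsequence of $1/\Xi_n$ converges to the required branch.

\smallskip\noindent\emph{Step 3: Omitted disks.}
For large $T$, choose $x_n\in\E_n$ with $|x_n(\la_0)|=T$. We may assume that $x_n\to x$. By Harnack's inequality, $\inf_{B_4}|x|\to\infty$ as $T\to\infty$. We show that, for $\la\in B_3$,
\begin{equation}\label{disk}
P(f_\la)\cap D=\emptyset,\qquad\text{where }D=D\bigl(x(\la),\rho|x(\la)|/4\bigr).
\end{equation}
Taking a Hausdorff limit of subcontinua of the values of $\E_n$ at $\la$, we obtain a nondegenerate continuum $Q_\infty$ within distance $\rho|x(\la)|/8$ of $x(\la)$. Step 2 applies to each $w\in Q_\infty$, and $D\subset D(w,\rho|w|)$.

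Let $V$ be a component of $f_\la^{-k}(D)$. Its image meets $Q_\infty$. Otherwise, compose the harmonic measure of $Q_\infty$ in $D$ with $f_\la^k$ on $V$, and extend by $0$. This would be a bounded nonconstant subharmonic function on $\C$. By Step 2, $V$ is therefore mapped conformally onto $D$. So $D$ misses every $S(f_\la^k)$, which proves \eqref{disk}.

\smallskip\noindent\emph{Step 4: Boundedness.}
Put $\Phi=w/(w-x(\la))$. By \eqref{disk}, $|\Phi|\le1+8/\rho$ on the $\rho/8$-neighbourhood of $P(f_\la)$ for $\la\in B_3$. This bound does not depend on $T$. For $\la\in X$ we have $|\Phi|\le R_0/(|x(\la)|-R_0)$ on $P(f_\la)$. Proposition \ref{maxp} and (P1) show that, for large $T$, we have $|\Phi|\le1/2$ on $P(f_\la)$ for all $\la\in B_2$. Hence $|w|\le|x(\la)|$ on $P(f_\la)$, and these sets are uniformly bounded over $B_2$.

\smallskip\noindent\emph{Step 5: Attraction.}
The functions $m_k(\la)=\sup_{P(f_\la)}|\Pi_k|$ are bounded on $B_2$ uniformly in $k$, because $P(f_\la)$ is forward invariant. They tend to $0$ at hyperbolic parameters. So for some $k_0$, the set $X'=\{\la\in B_1:m_{k_0}(\la)\le\eps_0\}$ is not pluripolar. Since $\{|\Pi_0|\le\eps_0\}$ is a compact subset of $\W$ over $\cl{B_1}$, we have $m_k\to0$ uniformly on $X'$. By Proposition \ref{maxp} and (P1), $m_k\to0$ uniformly on $B_1$. Criterion (U) completes the proof.
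\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The parameters in $\wt H$ that are uniform for $\Fl_\infty$ form an open set. By Proposition \ref{local}, this set is also closed in $\wt H$, and it is nonempty unless $(i)$ holds. As $\wt H$ is connected, $(i)$ or $(ii)$ holds. They exclude each other because $\wt H$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Let $\la_0$ lie in a hyperbolic component $H_\infty$. It is uniform by Theorem \ref{uniform}. Work on a small ball about $\la_0$ and translate so that $0$ is an attracting periodic point of $f_\la$. Choose $k$ with $|\Pi_k|\le\eps_0/2$ on $S^+(f_\la)$, where $\Pi_k$ belongs to $\Fl_\infty$. By Proposition \ref{maxp}, the functions
\[
u_n(\la)=\max\Bigl\{\log(\eps_0/2),\ \sup_{S^+(f_{n,\la})}\log|\Pi_k|\Bigr\}
\]
are envelopes. They are uniformly bounded and tend to $\log(\eps_0/2)$ almost everywhere. The sub-mean value inequality and dominated convergence give $u_n\le\log\eps_0$ on a fixed neighbourhood of $\la_0$ for large $n$. Over a smaller neighbourhood, the singular values of $\Fl_n$ thus lie in a fixed compact subset of $\W$. Hence $f_{n,\la}$ is hyperbolic there for large $n$.

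So each compact connected subset of $H_\infty$ lies in a hyperbolic component of $\Fl_n$ for large $n$. It follows that $H_\infty$ lies in a kernel, and that it lies in every kernel that meets it. By Theorem \ref{main}, any such kernel equals $H_\infty$. The same argument applies to subsequences.

If $\la\mapsto f_\la$ is $\dyn$-continuous, then $\Hy(\Fl_\infty)$ is open \cite[Theorem 2.6]{M}. An open pluripolar set is empty.
\end{proof}

\section{Construction of examples}\label{sec:ex}

\subsection*{Branching singular values}
The families $e^z-2+\la2^{-n^2}e^{-nz}$, $\la\in\C$, converge to $e^z-2$ and satisfy (D). Their singular values are the values of
\[
-2+(1+1/n)\bigl(n\la2^{-n^2}\bigr)^{1/(n+1)}.
\]
These branch to order $n+1$ at $\la=0$. So (H) fails, and no single branched change of parameter restores it for all $n$. Theorem \ref{equal} nevertheless applies.

\subsection*{Exceptional sets}

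\begin{proof}[Proof of Theorem \ref{sharp}]
There is an entire function that equals $\exp(e^z)+O(1)$ in the half-strip $\{\Rea z>0,\ |\Ima z|<\pi\}$ and is bounded outside it \cite[Part III, Problems 158--160]{PS}. Precompose it with $z\mapsto-100z-2$ and multiply by a small constant. By Cauchy's estimate, the resulting function $g$ has these properties, where $\Sigma=\{\Rea z<0,\ |\Ima z|<1/10\}$:
\[
|g|\le\tfrac18\ \text{ and }\ |g'|\le1\ \text{ outside }\Sigma,\qquad|g'|\ge|g|\ \text{ where }|g|\ge\tfrac14 .
\]
Put $z_k=k+i(2\pi k+5\pi/4)$. The half-strips $\Sigma_k=z_k+\Sigma$, $k\ge1$, are disjoint and lie in the upper half-plane.

Since $X$ is polar, there are monic polynomials $b$ of arbitrarily large degree $m$, with all zeros in $X$, for which $\sup_X|b|^{1/m}$ is arbitrarily small \cite[Section 5.5]{Ra}. Choose such polynomials $b_k$, of degrees $m_k\ge k+9$, so that
\[
g_k(z)=b_k(\la)\,g(z-z_k)^{m_k}
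\]
satisfies $|g_k'|\le1$ on the bounded set $\Sigma_k\cap\{\Rea z\ge0\}$ for all $\la\in X$. For $\la\in\D$ we have $|b_k|\le2^{m_k}$. Therefore $|g_k|,|g_k'|\le2^{-m_k}$ outside $\Sigma_k$, and $|g_k|\le\max\{2^{-m_k},|g_k'|/10\}$ everywhere. With $a=-10-10i$, define
\[
f_{n,\la}(z)=a+e^z+\sum_{k\le n}g_k(z),\qquad n\le\infty .
\]
These families converge locally uniformly. Each map sends the quadrant $V=\{\Rea z<0,\ \Ima z<0\}$ into $D(a,2)\Subset V$. So it is transcendental, and $V$ lies in an attracting basin.

By Lemma \ref{koebe}, every singular value other than $f_{n,\la}(0)\in D(a,3)$ is a limit of values at points $z$ with $|f_{n,\la}'(z)|<1$. If such a point lies in no $\Sigma_k$ with $k\le n$, then $|e^z|<2$ and its image lies in $D(a,3)$. If it lies in such a $\Sigma_k$, then $|g_k'(z)|\le|e^z|+2$, so
\[
|f_{n,\la}(z)-a-e^z|\le|e^z|/10+1,\qquad|\arg e^z-5\pi/4|<1/10 .
\]
Hence all singular values lie in $V$. For finite $n$ they are bounded, since $|e^z|\le e^n$ at these points. For $n=\infty$ and $\la\in X$ they are bounded too, since then $|e^z|\le3$. So $\Hy(\Fl_n)=\D$ for finite $n$, and $X\subset\Hy(\Fl_\infty)$.

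Now let $\la\notin X$, and suppose that $S(f_\la)$ is bounded. The maps $F_k(z)=e^{-z_k}f_\la(z+z_k)$ converge to $\exp$ on $D(1,1/2)$, and their singular values have modulus $O(e^{-k})$. The branch of $F_k^{-1}\circ\exp$ that is close to the identity near $1$ thus extends univalently to $\{\Rea z>C-k\}$. By Koebe's theorem, these branches converge to the identity on $\C$. So $F_k\to\exp$ on all of $\C$. But $|b_k(\la)|\ge\dist(\la,X)^{m_k}$, and hence $F_k(z)\to\infty$ wherever $|g(z)|\dist(\la,X)>e^2$. This contradiction shows that $f_\la$ is not hyperbolic.
\end{proof}

\subsection*{Failure of $J$-stability}
In \cite{M}, a map $f_{\la_0}$ is called $J$-stable if, near $\la_0$, there is a holomorphic motion $h_\la$ of $\J(f_{\la_0})$ onto $\J(f_\la)$ that conjugates the dynamics.

\begin{exm}
Let $f_{n,\la}(z)=f_\la(z)=(e^z+\la^2e^{-z})/10$ for $\la\in\D$. Then $S(f_\la)=\{\pm\la/5\}$ and $f_\la(\D)\Subset\D$. So (D) and (H) hold, all maps are hyperbolic, and $\wt H=\D$.

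Suppose that $f_0$ is $J$-stable, and take $p\in\J(f_0)$; note that $p\ne0$. Then $h_\la$ maps $f_0^{-1}(p)$ onto $f_\la^{-1}(h_\la(p))$. For small $\la\ne0$, the function $e^z$ takes two distinct values on the latter set, namely the roots of $t^2-10h_\la(p)t+\la^2$. By continuity in $\la$, however, $\exp h_\la(z)$ is the root near $10p$ for every $z\in f_0^{-1}(p)$. Hence $f_0$ is not $J$-stable.
\end{exm}

\end{document}
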